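# A short proof of the fractional moment asymptotics of the stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Tsai found the growth rate of every positive real moment of the stochastic heat equation with delta initial data, and deduced the upper-tail large deviation principle for the KPZ equation. We give a short proof of their theorem, including its uniform quantitative form, starting from the same Laplace transform formula. The solution is distributed as a sum of positive terms indexed by the Airy point process. An elementary inequality and Hadamard's inequality show that the $p$-th power of this sum can be replaced by the sum of the $p$-th powers, whose mean is a Gaussian integral. The argument also gives the exact prefactors of the moments and of the upper tail.

## 1. Introduction

Let $\mathcal Z$ be the mild solution of
$$\partial_t\mathcal Z=\tfrac12\partial_{xx}\mathcal Z+\xi\mathcal Z,\qquad \mathcal Z(0,\cdot)=\delta_0,$$
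where $\xi$ is space-time white noise. Let $\mathcal H=\log\mathcal Z$ be the Hopf–Cole solution of the KPZ equation. Set
$$U_t=e^{t/12}\mathcal Z(2t,0),\qquad \kappa_p=\min\{1/6,\ p^3/16\}.$$
We reprove the following result, which is Theorem 1.1 of [DT] together with its refinement, Theorem 1.1(a)\*.

**Theorem A (Das–Tsai).**

**(a)** For every $p>0$, $\displaystyle\lim_{t\to\infty}t^{-1}\log\mathbf E\,U_t^p=p^3/12$.

**(b)** For every $y>0$, $\displaystyle\lim_{t\to\infty}t^{-1}\log\mathbf P\big(\mathcal H(2t,0)+\tfrac t{12}\ge ty\big)=-\tfrac43y^{3/2}$.

**(a\*)** There is a decomposition $\mathbf E\,U_t^p=\mathcal A_p(t)+\mathcal B_p(t)$ with the following property. For all $p_0,t_0>0$ there is a constant $C$ such that, for $p\ge p_0$, $t\ge t_0$ and $N=\lfloor p\rfloor+1$,
$$C^{-1}\le\frac{\mathcal A_p(t)}{p^{-3/2}\,\Gamma(p+1)\,t^{-1/2}e^{p^3t/12}}\le C,\qquad |\mathcal B_p(t)|\le N(N!)^2(NC)^N\,t^{1/2}e^{p^3t/12-\kappa_pt}.$$

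### Previous work

For integer $p$, part (a) was predicted by Kardar [K] and proved by Corwin and Ghosal [CG, Lemma 4.5]. Chen [C] had proved the analogue for bounded initial data. Part (b) was predicted by Le Doussal, Majumdar and Schehr [LMS].

Das and Tsai write $\mathbf E\,U_t^p$ as an integral of the $N$-th derivative of a Fredholm determinant. They differentiate the Fredholm series term by term, treat the first term by Laplace's method, and bound the other terms through trace estimates and a five-case optimization. Das and Zhu [DZ] adapted this method to ASEP. Ghosal and Lin [GL] treated general initial data, using Theorem A as an input.

Ganguly and Hegde [GH] give a different route to (b), and hence to (a). They prove that $\log\mathbf P(\log U_t\ge xt^{1/3})=-\frac43x^{3/2}+O(x^{3/4})$ for large $x$, uniformly in $t\ge t_0$. Their proof uses the KPZ line ensemble, correlation inequalities and a priori tail bounds, and the error term is too large to give (a\*). The method of attractive Brownian particles [T, LT] treats powers $p$ that tend to infinity.

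### What is new

The main contribution is the proof of Theorem A in Sections 2 and 3. It needs no derivatives of determinants, no operator estimates, no Laplace method and no line ensembles. It gives the following sharper form of (a\*).

**Theorem 1.** For $p,t>0$ let
$$A_p=A_p(t)=\frac{\Gamma(p+1)}{\sqrt{4\pi p^3t}}\;e^{p^3t/12}.$$
For all $p_0,t_0>0$ there is a constant $C$ such that, for $p\ge p_0$ and $t\ge t_0$,
$$\left|\frac{\mathbf E\,U_t^p}{A_p}-1\right|\le C\,t^{-1/2}e^{-\kappa_pt}.$$

Section 4, which is not needed for Theorem A, sharpens (b) as well.

**Theorem 2.** For every $y>0$, as $t\to\infty$,
$$\mathbf P\big(\mathcal H(2t,0)+\tfrac t{12}\ge ty\big)\sim\frac{\Gamma(1+2\sqrt y)}{16\pi\,y^{3/2}\,t}\;e^{-\frac43y^{3/2}t}.$$

The corresponding asymptotic for the density was predicted in [LMS]. I am not aware of an earlier proof of Theorem 2.

Two of the ideas below come from earlier work. The representation (3) of $U_t$ as a random sum is due to Gorin and Sodin [GS]. For integer moments, expansions over partitions appear in [BG], and [CG] shows that the one-block term dominates. The new step is Lemma 5, which reduces every real moment to such a finite expansion.

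## 2. The solution as a random sum

Let
$$K(x,x')=\int_0^\infty \operatorname{Ai}(x+r)\operatorname{Ai}(x'+r)\,dr,\qquad \rho(x)=K(x,x)=\int_x^\infty\operatorname{Ai}(r)^2\,dr.$$
The Airy point process $a_1>a_2>\cdots$ is the determinantal process with kernel $K$. This means that for every measurable $F\ge0$,
$$\mathbf E\sum_{k_1,\dots,k_\ell\text{ distinct}}F(a_{k_1},\dots,a_{k_\ell})=\int_{\mathbb R^\ell}F(x)\det[K(x_i,x_j)]_{i,j=1}^\ell\,dx.\tag{1}$$

The only fact about the stochastic heat equation that we use is
$$\mathbf E\,e^{-sU_t}=\mathbf E\prod_{k\ge1}\frac1{1+se^{t^{1/3}a_k}}\qquad(s\ge0,\ t>0).\tag{2}$$
This is the one-point formula of [ACQ, CLR, D, SS], proved rigorously in [ACQ], in the form given in [BG, Theorem 2.1]. It is also the starting point of [DT]; see the remark at the end of this section.

Fix $t>0$. Let $\omega,\omega_1,\omega_2,\dots$ be independent exponential variables of mean one, independent of $(a_k)$, and set
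$$X_k=\omega_k\,e^{t^{1/3}a_k}.$$
Since $\mathbf E\,e^{-c\omega}=1/(1+c)$, the right side of (2) is the Laplace transform of $\sum_kX_k$. So $U_t$ has the same law as this sum. All our statements concern only the law of $U_t$, so from now on we take
$$U_t=\sum_{k\ge1}X_k.\tag{3}$$

We need two standard properties of the $X_k$.

**Lemma 3.** For every $q>0$, $\ \mathbf E\sum_kX_k^q=A_q$.

*Proof.* Let $\lambda>0$. The contour integral defining the Airy function, taken along $\operatorname{Re}z=\lambda/2$, reads
$$e^{\lambda x/2}\operatorname{Ai}(x)=\frac1{2\pi}\int_{\mathbb R}e^{(\lambda/2+iv)^3/3}\,e^{-ivx}\,dv.$$
By Tonelli's theorem and then Plancherel's theorem,
$$\int_{\mathbb R} e^{\lambda x}\rho(x)\,dx=\frac1\lambda\int_{\mathbb R} e^{\lambda x}\operatorname{Ai}(x)^2\,dx=\frac1{2\pi\lambda}\int_{\mathbb R} e^{\lambda^3/12-\lambda v^2}\,dv=\frac{e^{\lambda^3/12}}{\sqrt{4\pi\lambda^3}}.$$
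(This integral is well known; see [O, Lemma 2.6].) Take $\lambda=qt^{1/3}$, and use (1) with $\ell=1$ and $\mathbf E\,\omega^q=\Gamma(q+1)$. ∎

**Lemma 4.** For measurable $f_1,\dots,f_\ell\ge0$,
$$\mathbf E\sum_{k_1,\dots,k_\ell\text{ distinct}}\ \prod_{i=1}^\ell f_i(X_{k_i})\le\prod_{i=1}^\ell\mathbf E\sum_kf_i(X_k).$$

*Proof.* Put $g_i(x)=\mathbf E f_i(\omega e^{t^{1/3}x})$. Distinct indices carry independent weights, so by (1) the left side equals $\int\prod_ig_i(x_i)\det[K(x_i,x_j)]\,dx$. The matrix $[K(x_i,x_j)]$ is a Gram matrix, so Hadamard's inequality bounds its determinant by $\prod_i\rho(x_i)$. The resulting integral is $\prod_i\int g_i\rho$, which is the right side. ∎

**Remark (the input is the same as in [DT]).** Das and Tsai start from $\mathbf E\,e^{-sU_t}=\det(I-K_{s,t})$ on $L^2(0,\infty)$, where
$$K_{s,t}(x,x')=\int_{\mathbb R}f(r)\operatorname{Ai}(x+r)\operatorname{Ai}(x'+r)\,dr,\qquad f(r)=1-\frac{1}{1+se^{t^{1/3}r}}.$$
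Let $J:L^2(0,\infty)\to L^2(\mathbb R)$ have kernel $\sqrt{f(r)}\operatorname{Ai}(x+r)$. It is Hilbert–Schmidt because $\int f\rho\le sA_1$. Then $K_{s,t}=J^*J$, so
$$\det(I-K_{s,t})=\det(I-JJ^*)=\det\big(I-\sqrt f\,K\sqrt f\big)=\mathbf E\prod_k\big(1-f(a_k)\big).$$
The last equality follows by expanding the product and applying (1). Thus their formula is (2).

## 3. Proofs of Theorem 1 and Theorem A

For $p>0$ set
$$n=\max\{2,\lceil p\rceil\},\qquad \theta=p/n\in(0,1].$$

**Lemma 5.** If $x_k\ge0$ and $\sum_kx_k^\theta<\infty$, then
$$\Big|\Big(\sum_kx_k\Big)^p-\sum_kx_k^p\Big|\ \le\ \Big(\sum_kx_k^\theta\Big)^n-\sum_kx_k^p\ =\sum_{k_1,\dots,k_n\text{ not all equal}}(x_{k_1}\cdots x_{k_n})^\theta.$$

*Proof.* If $p\ge1$, monotonicity of the $\ell^r$ norms in $r$ gives
$$\sum_k x_k^p\le\Big(\sum_k x_k\Big)^p\le\Big(\sum_k x_k^\theta\Big)^n.$$
If $p<1$, then $n=2$ and $\theta=p/2$. Relabel so that $x_1$ is the largest term. Then
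$$0\le\sum_kx_k^p-\Big(\sum_kx_k\Big)^p\le\sum_{k\ge2}x_k^p\le\sum_{k\ge2}(x_1x_k)^\theta.\qquad∎$$

### Proof of Theorem 1

Apply Lemma 5 to $(X_k)$ and take expectations. Group the tuples $(k_1,\dots,k_n)$ by the set partition of $\{1,\dots,n\}$ that records which indices coincide. Lemmas 3 and 4 give
$$\big|\mathbf E\,U_t^p-A_p\big|\le\sum_{\{B_1,\dots,B_\ell\},\ \ell\ge2}\ \prod_{i=1}^\ell A_{\theta|B_i|}.\tag{4}$$
The sum runs over the partitions with at least two blocks, and it has at most $n!$ terms.

Fix one term and write $q_i=\theta|B_i|$. Then $\sum_i q_i=p$ and $\theta\le q_i\le p-\theta$. We bound the three factors of $\prod_iA_{q_i}$ separately.

- By Jensen's inequality, $\prod_i\Gamma(q_i+1)=\prod_i\mathbf E\,\omega^{q_i}\le\prod_i(\mathbf E\,\omega^p)^{q_i/p}=\Gamma(p+1)$.
- Each $(4\pi q_i^3t)^{-1/2}$ is at most $b:=(4\pi\theta^3t)^{-1/2}$.
- With $\gamma:=p\theta(p-\theta)/4$, we have $\sum_iq_i^3\le q_1^3+(p-q_1)^3=p^3-3pq_1(p-q_1)\le p^3-12\gamma$.

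So the term is at most $\Gamma(p+1)\,b^\ell e^{p^3t/12-\gamma t}=n^{3/2}b^{\ell-1}e^{-\gamma t}A_p$. Since $2\le\ell\le n$, we obtain, for all $p,t>0$,
$$\left|\frac{\mathbf E\,U_t^p}{A_p}-1\right|\le n!\,n^{3/2}(1+b)^{n-2}\;b\,e^{-\gamma t}.\tag{5}$$

Now let $p\ge p_0$ and $t\ge t_0$.

If $p\le2$, then $n=2$, $\theta\ge p_0/2$ and $\gamma=p^3/16\ge\kappa_p$, so (5) gives the claim.

If $p>2$, then $3\le n<p+1$. Hence $\theta\ge2/3$ and $p-\theta\ge2p/3$, which give
$$b\le t^{-1/2},\qquad \gamma\ge\frac{p^2}9\ge\frac16+\frac{p^2}{18}.$$
Moreover $n!\,n^{3/2}(1+b)^{n-2}\le e^{cp\log p}$ with $c=c(t_0)$. Since $e^{cp\log p-p^2t_0/18}$ is bounded on $p>2$, the claim again follows from (5). ∎

### Proof of Theorem A

Part (a) is immediate from Theorem 1.

For (a\*), take $\mathcal A_p(t)=A_p$. The ratio in the first bound is then the constant $1/\sqrt{4\pi}$. Theorem 1 gives
$$|\mathcal B_p(t)|\le C(p_0,t_0)\,\Gamma(p+1)\,t^{-1}e^{p^3t/12-\kappa_pt}.$$
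This implies the second bound, because $\Gamma(p+1)\le N!$ and $t^{-1}\le t_0^{-3/2}t^{1/2}$.

For (b), put $u=e^{ty}$ and $p=2\sqrt y$, so that $p^3/12-py=-\frac43y^{3/2}$. The upper bound follows from (a) and Markov's inequality, $\mathbf P(U_t\ge u)\le u^{-p}\,\mathbf E\,U_t^p$.

For the lower bound, define
$$M=\max_kX_k,\qquad \mu(v)=\mathbf E\,\#\{k:X_k\ge v\},\qquad m(x)=\mathbf E\,\#\{k:a_k\ge x\}=\int_x^\infty\rho.$$
Bonferroni's inequalities and Lemma 4 give, for $v>0$,
$$\mu(v)-\tfrac12\mu(v)^2\le\mathbf P(M\ge v)\le\mu(v).\tag{6}$$
Integrating the classical asymptotic $\operatorname{Ai}(x)^2\sim e^{-\frac43x^{3/2}}/(4\pi\sqrt x)$ twice, by l'Hôpital's rule, gives
$$\rho(x)\sim\frac{e^{-\frac43x^{3/2}}}{8\pi x},\qquad m(x)\sim\frac{e^{-\frac43x^{3/2}}}{16\pi x^{3/2}}\qquad(x\to\infty).\tag{7}$$

By Lemma 3, $\mu(u)\le u^{-p}A_p\to0$. Also, $X_k\ge u$ whenever $\omega_k\ge1$ and $a_k\ge t^{2/3}y$. Hence for large $t$,
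$$\mathbf P(U_t\ge u)\ge\mathbf P(M\ge u)\ge\frac{\mu(u)}2\ge\frac{m(t^{2/3}y)}{2e}=e^{-\frac43y^{3/2}t+O(\log t)}.\qquad∎$$

## 4. The exact upper tail

We prove Theorem 2 by finding the tail of the largest term $M$ and then showing that the other terms do not contribute. Fix $y>0$ and put $u=e^{ty}$ and $x=t^{2/3}y$. By (7), we must show that
$$\mathbf P(U_t\ge u)\sim\Gamma(1+2\sqrt y)\,m(x).$$

**Step 1. For fixed $\lambda>0$,**
$$\mathbf P(M\ge\lambda u)\sim\lambda^{-2\sqrt y}\,\Gamma(1+2\sqrt y)\,m(x).\tag{8}$$

By (1) and Tonelli's theorem,
$$\mu(\lambda u)=\mathbf E\,m\big(x-t^{-1/3}\log(\omega/\lambda)\big).$$
For each fixed real $h$, (7) gives $m(x-t^{-1/3}h)/m(x)\to e^{2\sqrt y\,h}$.

To pass to the limit under the expectation, we use the bound
$$-(\log m)'(z)=\frac{\rho(z)}{m(z)}\le C\Big(1+\sqrt{\max\{z,0\}}\Big)\qquad(z\in\mathbb R).$$
For $z\ge0$ this follows from (7) and continuity. For $z<0$ it follows from $m(z)\ge m(0)>0$ and
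$$\rho(z)\le\rho(z+1)+\sup\operatorname{Ai}^2\le m(z)+\sup\operatorname{Ai}^2.$$
Since $m$ is decreasing, integrating the bound gives, for $t\ge1$ and all real $h$,
$$\frac{m(x-t^{-1/3}h)}{m(x)}\le e^{C(1+\sqrt y)\max\{h,0\}}.$$
At $h=\log(\omega/\lambda)$ the right side is integrable, because $\omega$ has all positive moments. By dominated convergence,
$$\frac{\mu(\lambda u)}{m(x)}\to\mathbf E\,(\omega/\lambda)^{2\sqrt y}=\lambda^{-2\sqrt y}\,\Gamma(1+2\sqrt y).$$
In particular $\mu(\lambda u)\to0$, and (8) follows from (6).

**Step 2. For fixed $\lambda\in(0,1)$,**
$$\mathbf P(U_t\ge u,\ M\le\lambda U_t)=o(m(x)).\tag{9}$$

The function $p\mapsto p^3/12-py-\kappa_p$ is continuous, and it is strictly less than $-\frac43y^{3/2}$ at $p=2\sqrt y$. So we can fix a positive $p\ne1$ at which it is strictly less than $-\frac43y^{3/2}$.

Let $D=U_t^p-\sum_kX_k^p$. The sign of $D$ is deterministic: $D\ge0$ if $p>1$, and $D\le0$ if $p<1$. Hence $\mathbf E|D|=|\mathbf E\,U_t^p-A_p|$.

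On the event $\{M\le\lambda U_t\}$, the sum $\sum_kX_k^p=\sum_kX_k\cdot X_k^{p-1}$ is at most $\lambda^{p-1}U_t^p$ if $p>1$, and at least $\lambda^{p-1}U_t^p$ if $p<1$. In both cases $|D|\ge|1-\lambda^{p-1}|\,U_t^p$ on this event. Markov's inequality and Theorem 1 give
$$\mathbf P(U_t\ge u,\ M\le\lambda U_t)\le\frac{\mathbf E|D|}{|1-\lambda^{p-1}|\,u^p}=O\big(e^{(p^3/12-py-\kappa_p)t}\big).$$
By (7) and the choice of $p$, this is $o(m(x))$.

**Conclusion.** For $\lambda\in(0,1)$,
$$\mathbf P(M\ge u)\le\mathbf P(U_t\ge u)\le\mathbf P(M\ge\lambda u)+\mathbf P(U_t\ge u,\ M\le\lambda U_t).$$
Divide by $m(x)$, let $t\to\infty$ using (8) and (9), and then let $\lambda\uparrow1$. ∎
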